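\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\1}{{\bf 1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Ag}{{\mathfrak A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tto}{\rightrightarrows}

\begin{document}

\begin{frontmatter}
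\title{Banach-Lie groupoids and global generalized resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Apostol-Clancey problem for Hilbert space operators of infinite defect.
More precisely, the nullity and the defect on a component of the regular set
guarantee a generalized resolvent on that whole component if and only if each of them is zero or infinite.
In particular, a left invertible operator of infinite defect has a left inverse
whose spectrum is contained in the spectra of all the others,
and global left resolvents always exist in the Calkin algebra.
\end{abstract}
\end{frontmatter}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The inverses $(T-\lambda)^{-1}$ of a Hilbert space operator are tied together by the resolvent identity.
On the regular set $\reg(T)$, which contains the left and right resolvent sets,
the operators $T-\lambda$ still have generalized inverses, but these are far from unique.
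The Apostol-Clancey problem asks whether they can be selected so that the resolvent identity
holds on a whole connected component of $\reg(T)$.
Such a selection is called a generalized resolvent.
It amounts to one closed subspace that complements all the ranges of $T-\lambda$,
and another one that complements all the kernels.
The closest earlier results are the following.
\begin{itemize}
\item Apostol and Clancey obtained the resolvent identity on the Fredholm domain
outside a countable set close to its boundary (\cite{AC76b}; see also \cite{AC76a}).
\item Badea and Mbekhta \cite{BM99} constructed generalized resolvents near compact subsets of $\reg(T)$.
Answering a question of Zem\'anek, they deduced for $0\in\reg(T)$ that
\begin{equation}\label{radius}
\dist(0,\CC\setminus\reg(T))=\sup\{1/r(S)\mid TST=T\},
\end{equation}
where $r$ is the spectral radius.
Global existence is recorded as open in \cite{BM97}, \cite{BM99}, \cite{HG12}.
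\item Golovanov \cite{Go26} recently showed that the answer is negative in general.
His operator is left invertible on the unit disc and has no generalized resolvent there,
and the supremum in \eqref{radius} is not attained for it.
\end{itemize}

We prove that this failure is confined to finite multiplicities:
\emph{a generalized resolvent exists on the whole component as soon as the nullity and the defect
of $T-\lambda$ there belong to $\{0,\infty\}$, and for every other pair of values there is a counterexample.}
The existence statement is our main result.
As far as we know, no global result was available for infinite defect,
even if a discrete exceptional set is allowed.

Our point of view comes from the paper of Belti\c t\u a, Goli\'nski, Jakimowicz, and Pelletier \cite{BGJP19}.
There an element and its generalized inverse are regarded together as an arrow of a Banach-Lie groupoid,
and local transitivity turns the source fibers into principal bundles.
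We use these bundles to produce complements on compact sets.
We also use the mechanism behind local transitivity, the split surjectivity of an infinitesimal action,
to convert arbitrary small perturbations of a part of a left inverse into perturbations that are again left inverses.
To reach the boundary we borrow an idea from the approximation theory of operators (\cite{AFV74}, \cite{He89}):
if an operator is sufficiently singular along a connected set,
then an arbitrarily small perturbation moves that part of its spectrum to a single point.
We therefore introduce such singularities deliberately at the outset and remove them one after another.

The paper is organized in the following way.
Section~\ref{Sect2} fixes the notation and states the known results that we use.
In Section~\ref{Sect3} we construct a common complement to the ranges
on an infinite sequence of separated compact sets (Proposition~\ref{separated}).
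Section~\ref{Sect4} fills in the gaps between these sets and thus solves the problem
for left resolvents of infinite defect (Theorem~\ref{left}).
In Section~\ref{Sect5} we treat arbitrary components of the regular set (Theorem~\ref{general})
and obtain the characterization announced above (Theorem~\ref{dichotomy}).
Section~\ref{Sect6} contains applications to \eqref{radius}, to ampliations, and to the Calkin algebra.

\section{Preliminaries and notation}\label{Sect2}

\subsection{Generalized resolvents and frames}

All Hilbert spaces are complex and separable, all operators are bounded,
and $\Ec$ is a fixed infinite-dimensional Hilbert space.
We write $[X,Y]$ for the row operator $(x,y)\mapsto Xx+Yy$, and $\col(X,Y)$ for the column $x\mapsto(Xx,Yx)$.
The \emph{nullity} of $X$ is $\dim\ker X$ and its \emph{defect} is $\dim\ker X^*$.
The operators that are bounded below form an open set on which the defect is locally constant.
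An operator is \emph{left Fredholm} if it has closed range and finite nullity,
and \emph{right Fredholm} if it has closed range and finite defect.
Both conditions are open, and \emph{semi-Fredholm} means that one of them holds.

\begin{definition}
\normalfont
The \emph{regular set} $\reg(T)$ of $T\in\Bc(\Hc)$ consists of all $\lambda\in\CC$ for which $T-\lambda$ has closed range
and $\ker(T-\lambda)\subseteq\Ran(T-\lambda)^k$ for every $k\ge1$.
A \emph{generalized resolvent} of $T$ on an open set $\Omega$ is a map $R\colon\Omega\to\Bc(\Hc)$ with
$$(T-\lambda)R(\lambda)(T-\lambda)=T-\lambda,\qquad R(\lambda)(T-\lambda)R(\lambda)=R(\lambda),$$
and
\begin{equation}\label{resid}
R(\lambda)-R(\mu)=(\lambda-\mu)R(\lambda)R(\mu)
\end{equation}
whenever $\lambda$ and $\mu$ lie in the same component of~$\Omega$.
It is a \emph{left resolvent} if $R(\lambda)(T-\lambda)=\1$ for all $\lambda\in\Omega$.
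\end{definition}

\begin{definition}
\normalfont
We denote by $\Omega_\infty(T)$ the set of all $\lambda$ for which $T-\lambda$ is bounded below and has infinite defect.
This is an open subset of $\CC$ contained in $\sigma(T)$.
An operator $w\in\Bc(\Ec,\Hc)$ is a \emph{frame of $T$ at $\lambda$} if
$[T-\lambda,w]\colon\Hc\oplus\Ec\to\Hc$ is invertible.
It is a frame \emph{on} a set if it is a frame at each point of that set.
\end{definition}

The frames on a compact set form an open subset of $\Bc(\Ec,\Hc)$.
If $P(\lambda)=\sum_k\lambda^kP_k$ is a polynomial whose coefficients are operators into $\Hc$,
we put $P(T):=\sum_kT^kP_k$.
For each $\lambda$ there is then an operator $V_\lambda$ with
\begin{equation}\label{subst}
P(T)=P(\lambda)+(T-\lambda)V_\lambda .
\end{equation}
For $w\in\Bc(\Ec,\Hc)$ and a polynomial $D$ with coefficients in $\Bc(\Ec)$ we write $w*D:=(wD)(T)$.
This depends linearly and continuously on $w$, and $(w*D)*D'=w*(DD')$.
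By \eqref{subst}, if $w$ is a frame at $\lambda$ and $D(\lambda)$ is invertible, then $w*D$ is a frame at~$\lambda$.

\begin{lemma}\label{dictionary}
Let $w$ be a frame of $T$ at $0$ and write $[T,w]^{-1}=\col(b,p)$, so that
\begin{equation}\label{relations}
bT=\1,\quad bw=0,\quad pT=0,\quad pw=\1,\quad Tb+wp=\1 .
\end{equation}
\begin{enumerate}[{\rm(i)}]
\item The operator $[T-\lambda,w]$ is invertible (resp. right Fredholm) if and only if $\1-\lambda b$ is.
\item If $\lambda\ne0$ and $T-\lambda$ is bounded below, then so is $\col(b+\delta p-\lambda^{-1},p)$
for every $\delta\in\Bc(\Ec,\Hc)$.
\item Every left inverse of $T$ is obtained in this way from some frame at~$0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$\col(b,p)\,[T-\lambda,w]=\begin{pmatrix}\1-\lambda b&0\\-\lambda p&\1\end{pmatrix}.$$
This gives (i), and the first column gives (ii) for $\delta=0$.
The general case of (ii) follows by an invertible row operation.
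For (iii), take as frame an isomorphism of $\Ec$ onto the kernel of the given left inverse.
\qed
\end{proof}

\subsection{The groupoid of generalized inverses}

Let $\Ag$ be a unital Banach algebra and $Q(\Ag)$ its set of idempotents.
The pairs $(a,b)$ with $aba=a$ and $bab=b$ are the arrows of a groupoid $\Gc(\Ag)\tto Q(\Ag)$,
with source $ba$ and target $ab$.
It is a locally transitive Banach-Lie groupoid by \cite[Th. 7.3]{BGJP19}, which builds on \cite{ACM05}.
Hence, by \cite[Th. 6.2]{BGJP19}, for each $e_0\in Q(\Ag)$ the target map
\begin{equation}\label{bundle}
{\bf t}\colon\Gc(\Ag)(e_0,-)\to\Gc(\Ag).e_0
\end{equation}
from the source fiber onto the orbit is a principal bundle with group $(e_0\Ag e_0)^\times$.
For $\Ag=\Bc(\Hc)$ the orbit consists of the idempotents that have the same rank as~$e_0$.

We need two classical facts about an open set $U\subseteq\CC$. Both can also be found in \cite{GL09}.
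\begin{itemize}
\item[(A)] A holomorphic operator function on $U$ whose values are left invertible has a holomorphic left inverse \cite{Al67}.
\item[(B)] A holomorphic principal bundle over $U$ is holomorphically trivial
if its structure group is the group of invertible elements of a Banach algebra and is connected \cite{Bu68}.
\end{itemize}
For $\Ec'=\{0\}$ the next lemma is a form of the theorem on compact sets from \cite{BM99}.

\begin{lemma}\label{complement}
Let $\Ec',\Ec''$ be Hilbert spaces, $T\in\Bc(\Hc)$, and $v\in\Bc(\Ec',\Hc)$.
Assume that $[T-\lambda,v]$ is bounded below, with defect $\dim\Ec''$, for all $\lambda$ in a compact set~$K$.
Then there is $u\in\Bc(\Ec'',\Hc)$ such that $[T-\lambda,v,u]$ is invertible for all $\lambda\in K$.
\end{lemma}

\begin{proof}
We may assume $\Ec''\ne\{0\}$ and $K\ne\emptyset$.
The hypothesis persists on an open set $U\supseteq K$.
By (A), the function $F(\lambda):=[T-\lambda,v]$ has a holomorphic left inverse $F^\ell$ on~$U$.
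Then $e:=\1-FF^\ell$ maps $U$ holomorphically into the orbit of an idempotent $e_0\in\Ag:=\Bc(\Hc)$,
whose range we identify with~$\Ec''$.

The pullback of \eqref{bundle} by $e$ is a holomorphic principal bundle.
Indeed, if $(a_0,b_0)$ is an arrow from $e_0$ to $e(\lambda_0)$, then
$$\lambda\mapsto\bigl(e(\lambda)a_0,\ (b_0e(\lambda)a_0)^{-1}b_0e(\lambda)\bigr),$$
with the inverse taken in $e_0\Ag e_0$, is a holomorphic section near~$\lambda_0$.
Its group $\GL(\Ec'')$ is connected, so by (B) it has a global holomorphic section $(a(\lambda),b(\lambda))$.
The restriction $u(\lambda):=a(\lambda)\vert_{\Ec''}$ is an isomorphism onto $\Ran e(\lambda)$,
hence $[F(\lambda),u(\lambda)]$ is invertible.

By Runge's theorem, $u(\cdot)$ is a uniform limit on $K$ of functions $P/q$,
where $P$ is an operator polynomial and $q$ is a scalar polynomial without zeros in~$K$.
For a good enough approximation, $[F(\lambda),P(\lambda)]$ is invertible on~$K$.
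By \eqref{subst} we may take $u:=P(T)$.
\qed
\end{proof}

\subsection{Some technical lemmas}

We use without further comment the following properties of a block operator
$X=\left(\begin{smallmatrix}X_1&*\\0&X_2\end{smallmatrix}\right)$.
If $X_1$ and $X_2$ are invertible, so is~$X$.
If $X$ is left Fredholm, so is $X_1$, and if $X$ is right Fredholm, so is~$X_2$.
If one diagonal block is invertible, then $X$ is semi-Fredholm exactly when the other one is.

The theorem of Apostol, Foia\c s, and Voiculescu (\cite{AFV74}, \cite[Ch. 5]{He89}) says that
an operator on an infinite-dimensional Hilbert space is a norm limit of nilpotents if and only if
its spectrum and its essential spectrum are connected and contain $0$,
and its index vanishes throughout its semi-Fredholm domain.

\begin{lemma}\label{AFV}
Assume that $\sigma(X)$ has finitely many components and that $X-\mu$ is not semi-Fredholm for any $\mu\in\sigma(X)$.
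If a set $Z$ meets every component of $\sigma(X)$, then $X$ is a norm limit of operators with spectrum contained in~$Z$.
\end{lemma}

\begin{proof}
Decompose $X$ by the Riesz idempotents of the components.
If $X'$ is one of the summands and $\mu\in Z\cap\sigma(X')$,
then $X'-\mu$ is a limit of nilpotents by the theorem just quoted.
\qed
\end{proof}

\begin{lemma}\label{limit}
Let $O_1,O_2,\dots$ be open subsets of a Banach space.
Suppose that points $x_n\in O_n$ are chosen recursively,
and that at each stage $x_{n+1}$ can be taken arbitrarily close to~$x_n$.
Then the choices can be made so that $(x_n)$ converges to a point of $\bigcap_nO_n$.
\end{lemma}

\begin{proof}
Choose a closed ball in $O_n$ with center $x_n$ and radius $r_n\le r_{n-1}/2$,
and require $\Vert x_{n+1}-x_n\Vert\le r_n/2$.
These balls are nested.
\qed
\end{proof}

\section{Frames on separated compact sets}\label{Sect3}

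This section is devoted to the following result.
The difficulty is that a frame on one compact set may be stably different from a frame on the next one,
for instance $[T-\lambda,w]$ may be semi-Fredholm of nonzero index there.
We avoid this by reserving a kernel and a cokernel for each of the sets in advance.

\begin{proposition}\label{separated}
Let $T\in\Bc(\Hc)$. For $n\ge0$ let $A_n$ be a nonempty compact set and $G_n$ an open set with
$$A_n\subseteq G_n\subseteq\Omega_\infty(T)
\quad\text{and}\quad
A_n\cap\overline{\bigcup\nolimits_{m>n}G_m}=\emptyset .$$
Then $T$ has a frame on $\bigcup_{n\ge0}A_n$.
\end{proposition}

The proof comes after two lemmas.

\subsection{Orthogonal eigenvectors}

\begin{definition}
\normalfont
An \emph{eigenfamily} of $T\in\Bc(\Hc)$ is a countable family $(Y_j,\nu_j)_{j\in J}$,
where $\nu_j\in\CC$ and the $Y_j\colon\Ec\to\Hc$ are isometries with mutually orthogonal ranges
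that satisfy $Y_j^*T=\nu_jY_j^*$.
For $I\subseteq J$ we put $\Hc^I:=\bigcap_{j\in I}\ker Y_j^*$.
\end{definition}

\begin{lemma}\label{eigen}
The following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item Every countable family $(\nu_j)_{j\in J}$ in $\Omega_\infty(T)$ comes from an eigenfamily.
\item The space $\Hc^I$ is $T$-invariant, and $(Y_j,\nu_j)_{j\in J\setminus I}$ is an eigenfamily of $T\vert_{\Hc^I}$.
\item If $\lambda\notin\overline{\{\nu_j\mid j\in I\}}$, then every frame of $T\vert_{\Hc^I}$ at $\lambda$ is a frame of $T$ at~$\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each space $\ker(T-\nu_j)^*$ is infinite-dimensional.
Running through an enumeration of the pairs $(j,k)$ with $j\in J$ and $k\ge1$,
we can therefore choose a unit vector $y_{jk}$ in it that is orthogonal to all the earlier choices.
Let $Y_j$ send an orthonormal basis of $\Ec$ to $(y_{jk})_k$. This proves (i), and (ii) is immediate.

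The compression of $T$ to $(\Hc^I)^\perp$ is diagonal with entries $\nu_j$, $j\in I$.
If $w$ is a frame as in (iii), then $[T-\lambda,w]$ is thus block triangular with invertible diagonal blocks.
\qed
\end{proof}

\begin{lemma}\label{injective}
Let $A$ be a nonempty compact subset of a bounded open set $G$, and let $T-\lambda$ be bounded below for $\lambda\in A$.
Let $(Y_j,\nu_j)_{j\in J}$ be an eigenfamily of $T$ whose points $\nu_j$ form a dense subset of~$G$,
and let $v\in\Bc(\Ec,\Hc)$ satisfy $Y_j^*v=0$ for all~$j$.
Then for every $\theta>0$ there is $\delta\in\Bc(\Ec,\Hc)$ with $\Vert\delta\Vert=\theta$ such that
$[T-\lambda,v+\delta]$ is bounded below and has infinite defect for all $\lambda\in A$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\Vert x\Vert\le\kappa\Vert(T-\lambda)x\Vert$ for $\lambda\in A$ and $x\in\Hc$,
and put $\Lambda:=2\kappa(\Vert v\Vert+\theta)$.
Let $r:=\dist(A,\CC\setminus G)$ and let $\vert G\vert$ be the area of~$G$.
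For sufficiently small $s>0$, integration with respect to area gives
$$\frac{\theta^2}{\vert G\vert}\int_G\frac{{\rm d}\nu}{\vert\lambda-\nu\vert^2+s}
\ge\frac{\pi\theta^2}{\vert G\vert}\log\Bigl(1+\frac{r^2}{s}\Bigr)>\Lambda^2
\qquad(\lambda\in A).$$
Fix such an~$s$. The integrand is uniformly continuous on $A\times\overline G$,
so the integral is approximated uniformly on $A$ by Riemann sums with nodes among the~$\nu_j$.
Hence there are numbers $a_j\ge0$, only finitely many of them nonzero, with
\begin{equation}\label{weights}
\sum_ja_j^2=\theta^2,\qquad
\sum_j\frac{a_j^2}{\vert\lambda-\nu_j\vert^2+s}\ge\Lambda^2\quad(\lambda\in A).
\end{equation}
Put $\delta:=\sum_ja_jY_j$, so that $\Vert\delta\Vert=\theta$.

Let $\lambda\in A$ and $z=(T-\lambda)x+(v+\delta)\xi$.
Then $Y_j^*z=(\nu_j-\lambda)Y_j^*x+a_j\xi$, and the Cauchy-Schwarz inequality gives
$$a_j^2\Vert\xi\Vert^2\le\bigl(\vert\lambda-\nu_j\vert^2+s\bigr)
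\bigl(\Vert Y_j^*x\Vert^2+s^{-1}\Vert Y_j^*z\Vert^2\bigr).$$
We divide by the first factor on the right and sum over~$j$.
By \eqref{weights} and the orthogonality of the ranges of the $Y_j$,
$$\Lambda\Vert\xi\Vert\le\Vert x\Vert+s^{-1/2}\Vert z\Vert .$$
On the other hand, $\Vert x\Vert\le\kappa\Vert z\Vert+\frac\Lambda2\Vert\xi\Vert$.
These two inequalities bound $\Vert\xi\Vert$, and then $\Vert x\Vert$, by a constant times $\Vert z\Vert$.

Thus $[T-\lambda,v+\delta]$ is bounded below on a neighborhood of $A$, where its defect is locally constant.
If $a_j=0$, then $Y_j^*[T-\nu_j,v+\delta]=0$, so the defect is infinite at~$\nu_j$.
Such points are dense in $G$, hence the defect is infinite on~$A$.
\qed
\end{proof}

\subsection{Construction of the frame}

\begin{proof}[of Proposition~\ref{separated}]
{\bf Step 1}: \emph{Reserved cokernels.}
By Lemma~\ref{eigen} there is an eigenfamily indexed by a disjoint union $J=\bigsqcup_{n\ge0}J_n$
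such that the points $\nu_j$, $j\in J_n$, form a dense subset of~$G_n$.
Put $\Hc_n:=\Hc^{J_n\cup J_{n+1}\cup\cdots}$.
These are $T$-invariant subspaces with $\Hc_n\subseteq\Hc_{n+1}$.

{\bf Step 2}: \emph{Reserved kernels.}
Let $S_n$ be multiplication by $z$ on the Bergman space $L^2_a(G_n^*)$, where $G_n^*:=\{\bar z\mid z\in G_n\}$.
For $\lambda\in G_n$ the map $(f,\alpha)\mapsto(z-\bar\lambda)f+\alpha$
is an isomorphism of $L^2_a(G_n^*)\oplus\CC$ onto $L^2_a(G_n^*)$.
Hence its adjoint $g\mapsto((S_n^*-\lambda)g,\langle g,1\rangle)$ is invertible.
For $\lambda\notin\overline{G_n}$ one has $\Vert(S_n^*-\lambda)^{-1}\Vert\le1/\dist(\lambda,G_n)$.
Also $\Vert S_n\Vert\le\Vert T\Vert$.

Identify $\Ec$ with $\bigoplus_{n\ge0}\Ec_n$, where $\Ec_n:=L^2_a(G_n^*)\otimes\Ec$.
Let $D_n(\lambda)\in\Bc(\Ec)$ act as $(S_n^*-\lambda)\otimes\1$ on $\Ec_n$ and as $\1$ on the other summands.
Let $D_{\ge n}(\lambda)$ act as $(S_m^*-\lambda)\otimes\1$ on each $\Ec_m$ with $m\ge n$ and as $\1$ on the other summands.
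These are polynomials of degree one, and $D_{\ge n}=D_nD_{\ge n+1}$.
Let $\gamma_n\in\Bc(\Ec)$ be the projection onto $\Ec_n$ followed by $\langle\cdot,1\rangle\otimes\1$.
By the preceding paragraph and the separation hypothesis,
\begin{equation}\label{pencils}
\col(D_n(\lambda),\gamma_n)\ \text{ and }\ D_{\ge n+1}(\lambda)\ \text{ are invertible for }\lambda\in A_n .
\end{equation}

{\bf Step 3}: \emph{Recursion.}
We construct $v_n\in\Bc(\Ec,\Hc_n)$, starting with $v_0=0$, and put $w_n:=v_n*D_{\ge n}$.
Assume that $v_n$ has been chosen and let $T':=T\vert_{\Hc_{n+1}}$.
The part of the eigenfamily indexed by $J_n$ is an eigenfamily of $T'$, and $Y_j^*v_n=0$ for $j\in J_n$.
Lemma~\ref{injective} gives an arbitrarily small $\delta\in\Bc(\Ec,\Hc_{n+1})$
for which $[T'-\lambda,v_n+\delta]$ is bounded below with infinite defect on~$A_n$.
Lemma~\ref{complement} then gives $u\in\Bc(\Ec,\Hc_{n+1})$ for which $[T'-\lambda,v_n+\delta,u]$ is invertible on~$A_n$.
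After multiplication by a nonzero scalar, $u$ is arbitrarily small as well.
Define
$$v_{n+1}:=(v_n+\delta)*D_n+u\gamma_n\in\Bc(\Ec,\Hc_{n+1}).$$
By \eqref{subst},
$$[T'-\lambda,v_{n+1}]=[T'-\lambda,v_n+\delta,u]
\begin{pmatrix}\1&V_\lambda\\0&D_n(\lambda)\\0&\gamma_n\end{pmatrix},$$
and both factors are invertible for $\lambda\in A_n$ by \eqref{pencils}.
So $v_{n+1}$ is a frame of $T'$ on $A_n$, hence a frame of $T$ on $A_n$ by Lemma~\ref{eigen}(iii).
By \eqref{pencils} again, $w_{n+1}$ is a frame of $T$ on~$A_n$.
Moreover,
$$w_{n+1}-w_n=(\delta*D_n+u\gamma_n)*D_{\ge n+1}$$
can be made arbitrarily small. Lemma~\ref{limit} now yields a frame on all the sets~$A_n$.
\qed
\end{proof}

\section{Left inverses with the smallest spectrum}\label{Sect4}

For a set $Z\subseteq\CC$ we write $\check Z:=\{1/\lambda\mid\lambda\in Z,\ \lambda\ne0\}$.
The main result of this section is the following one.

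\begin{theorem}\label{left}
Let $T\in\Bc(\Hc)$ and assume that $\Omega:=\Omega_\infty(T)$ is nonempty.
\begin{enumerate}[{\rm(i)}]
\item The operator $T$ has a frame on~$\Omega$.
That is, the ranges of $T-\lambda$, $\lambda\in\Omega$, have a common closed complement.
\item If $0\in\Omega$, then $T$ has a left inverse $c$ with $\sigma(c)=\CC\setminus\check\Omega$,
and this set is contained in the spectrum of every left inverse of~$T$.
\end{enumerate}
\end{theorem}

\subsection{A local transitivity lemma}

With the notation \eqref{relations}, the left inverses of $T$ are the operators $b+\delta p$.
Lemma~\ref{AFV} provides perturbations that need not have this form, and the next lemma bridges that gap.
Its hypothesis is the Hautus condition familiar from spectrum assignment (cf. \cite{Ec81}).
Its proof follows the pattern of the criterion for local transitivity in \cite[Th. 6.2]{BGJP19}.

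\begin{lemma}\label{open}
Let $X\in\Bc(\Mc)$ and $p\in\Bc(\Mc,\Ec)$, and assume that $\col(X-\mu,p)$ is bounded below for every $\mu\in\CC$.
For each $\theta>0$ there is a neighborhood of $X$ in which every operator is similar to $X+\delta p$
for some $\delta\in\Bc(\Ec,\Mc)$ with $\Vert\delta\Vert<\theta$.
\end{lemma}

\begin{proof}
The differential at $(\1,0)$ of the smooth map
$$\Phi\colon\GL(\Mc)\times\Bc(\Ec,\Mc)\to\Bc(\Mc),\qquad\Phi(g,\delta):=g(X+\delta p)g^{-1},$$
is $(x,\delta)\mapsto xX-Xx+\delta p$.
By (A) there are entire functions $\alpha(\mu)=\sum_k\mu^k\alpha_k$ and $\beta(\mu)=\sum_k\mu^k\beta_k$
with $\alpha(\mu)(X-\mu)+\beta(\mu)p=\1$. Thus
$$\alpha_0X+\beta_0p=\1,\qquad\alpha_kX-\alpha_{k-1}+\beta_kp=0\quad(k\ge1).$$
For $Y\in\Bc(\Mc)$ the series $x:=\sum_kX^kY\alpha_k$ and $\delta:=\sum_kX^kY\beta_k$ converge absolutely.
Multiplying the $k$-th identity on the left by $X^kY$ and summing, we obtain $xX-Xx+\delta p=Y$.
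So the differential has a bounded linear right inverse.
By the inverse function theorem, $\Phi$ maps every neighborhood of $(\1,0)$ onto a neighborhood of~$X$.
\qed
\end{proof}

\subsection{Moving the spectrum to the boundary}

\begin{proof}[of Theorem~\ref{left}]
After a translation we may assume $0\in\Omega$.
If $b$ is any left inverse of $T$ and $\1-\lambda b$ is invertible,
then $T$ has a frame at $\lambda$ by Lemma~\ref{dictionary}, hence $\lambda\in\Omega$.
Since also $0\in\sigma(b)$, we have $\CC\setminus\check\Omega\subseteq\sigma(b)$.
By Lemma~\ref{dictionary}, both assertions will therefore follow once we find a left inverse $c$
such that $\1-\lambda c$ is invertible for all $\lambda\in\Omega$.

Put $d(\lambda):=\dist(\lambda,\CC\setminus\Omega)$ and $\varepsilon_j:=2^{-j}d(0)$, and for $n\ge1$ define the compact sets
$$K_n:=\{d\ge\varepsilon_{2n}\},\qquad C_n:=\{\varepsilon_{2n}\le d\le\varepsilon_{2n-1}\}.$$
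The $K_n$ exhaust~$\Omega$.
The $C_n$ are nonempty and mutually disjoint, and they form a locally finite family in~$\Omega$.
Their union $C$ is relatively closed in $\Omega$ and does not contain~$0$.

{\bf Step 1}: \emph{There is a frame $w$ on $\Omega\setminus C$ such that $[T-\lambda,w]$ is not right Fredholm for any $\lambda\in C$.}

Choose an eigenfamily indexed by $I\sqcup I'$ whose points form a dense subset of $C$ for $j\in I$,
and a dense subset of $\Omega$ for $j\in I'$. Let $T':=T\vert_{\Hc^I}$.
Then $T'-\lambda$ is bounded below on $\Omega$, and it has infinite defect at the points $\nu_j$, $j\in I'$.
Hence $\Omega\subseteq\Omega_\infty(T')$.
Apply Proposition~\ref{separated} to $T'$ with $A_0:=\{d\ge\varepsilon_1\}$, $G_0:=\Omega$, and
$$A_n:=\{\varepsilon_{2n+1}\le d\le\varepsilon_{2n}\},\qquad
G_n:=\{0<d<\tfrac32\varepsilon_{2n}\}\qquad(n\ge1).$$
The sets $A_n$ cover $\Omega\setminus C$, so the resulting operator $w\colon\Ec\to\Hc^I$
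is a frame of $T$ on $\Omega\setminus C$ by Lemma~\ref{eigen}(iii).
For $j\in I$ we have $Y_j^*[T-\nu_j,w]=0$, so this operator is not right Fredholm.
By density the same holds at every point of~$C$.

{\bf Step 2}: \emph{Insertion of a normal operator.}

Let $[T,w]^{-1}=\col(b,p)$.
By Lemma~\ref{dictionary}, $\sigma(b)\cap\check\Omega=\check C$,
so each $\check C_n$ is open and closed in $\sigma(b)$.
The Riesz idempotents give direct sum decompositions $b=X_1\dotplus\dots\dotplus X_n\dotplus b_n$, where $b_0=b$ and
\begin{equation}\label{riesz}
\sigma(X_n)=\check C_n,\qquad\sigma(b_n)\cap\check K_n=\emptyset\qquad(n\ge1).
\end{equation}
By Step~1, $X_n-\mu$ is not right Fredholm for any $\mu\in\check C_n$.

Cover $C_n$ by finitely many closed discs of radius $\varepsilon_{2n}/4$ with centers in~$C_n$.
From each center draw the segment towards a nearest point of $\partial\Omega$, and stop where $d=\varepsilon_{2n+1}$.
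Let $\Sigma_n$ be the union of these discs and segments.
This compact set has no isolated points and only finitely many components, each of which meets~$C_{n+1}$. Moreover,
\begin{equation}\label{sigma}
C_n\subseteq\Sigma_n\subseteq\{\varepsilon_{2n+1}\le d\le\tfrac98\varepsilon_{2n-1}\}.
\end{equation}
Choose a finite set $Z_n\subseteq\Sigma_n\cap C_{n+1}$ that meets every component of $\Sigma_n$, and put $Z_0:=\emptyset$.

Write $\Ec$ as an orthogonal sum of infinite-dimensional subspaces indexed by $n\ge1$.
On the $n$-th one choose a normal operator $N_n$ whose spectrum and essential spectrum are both equal to~$\check\Sigma_n$.
Put $N_{>n}:=\bigoplus_{m>n}N_m$ and $N:=N_{>0}$. By \eqref{sigma} these operators are bounded, and
\begin{equation}\label{far}
\sigma(N_{>n})\cap\check K_n=\emptyset\qquad(n\ge1).
\end{equation}
Define $c_0:=b+wNp$. By \eqref{relations}, $c_0w=wN$ and $c_0T=\1=wp+Tb$, that is,
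\begin{equation}\label{model}
c_0\,[w,T]=[w,T]\begin{pmatrix}N&p\\0&b\end{pmatrix}.
\end{equation}

{\bf Step 3}: \emph{There are closed $c_0$-invariant subspaces $\{0\}=\Mc_0\subseteq\Mc_1\subseteq\cdots$ of $\Hc$
such that the operators induced by $c_0$ on $\Mc_n/\Mc_{n-1}$ and on $\Hc/\Mc_n$ are similar, respectively, to}
\begin{equation}\label{blocks}
\begin{pmatrix}N_n&*\\0&X_n\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}N_{>n}&*\\0&b_n\end{pmatrix}.
\end{equation}

For $n=0$ the statement on $\Hc/\Mc_0$ is \eqref{model}.
If it holds for $n-1$, then the operator on $\Hc/\Mc_{n-1}$ is similar to
$$\begin{pmatrix}N_n&0&*&*\\0&N_{>n}&W&*\\0&0&X_n&0\\0&0&0&b_n\end{pmatrix}$$
for some operator~$W$.
The spectra of $X_n$ and $N_{>n}$ are disjoint by \eqref{riesz} and \eqref{far},
so the Sylvester equation $\zeta X_n-N_{>n}\zeta=W$ has a solution~$\zeta$.
The vectors $(\xi,\zeta x,x,0)$ form a closed invariant subspace, on which the operator has the first form in \eqref{blocks}.
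This subspace is the kernel of the surjection $(\xi,\eta,x,y)\mapsto(\eta-\zeta x,y)$,
and on the quotient the operator has the second form.
We take for $\Mc_n$ the preimage of this subspace in~$\Hc$.

Let $\widetilde X_n$ denote the first matrix in \eqref{blocks}. We note that
\begin{equation}\label{singular}
\sigma(\widetilde X_n)=\check\Sigma_n,\quad\text{and }\widetilde X_n-\mu
\text{ is not semi-Fredholm for }\mu\in\check\Sigma_n .
\end{equation}
Indeed, for $\mu\in\check C_n$ the block $N_n-\mu$ is not left Fredholm and the block $X_n-\mu$ is not right Fredholm.
For $\mu\in\check\Sigma_n\setminus\check C_n$ the first block is not semi-Fredholm and the second is invertible.
For all other $\mu$ both blocks are invertible.

{\bf Step 4}: \emph{One can choose recursively $c_n=c_{n-1}+\delta_np$, with $\delta_n\in\Bc(\Ec,\Mc_n)$ arbitrarily small,
so that $\sigma(c_n\vert_{\Mc_n})\subseteq\check Z_n$.}

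For any such choices, the range of $c_n-c_0$ lies in~$\Mc_n$.
So for $m\ge n$ the space $\Mc_m$ is $c_n$-invariant,
and $c_n$ induces the same operators as $c_0$ on $\Mc_{m+1}/\Mc_m$ and on $\Hc/\Mc_m$.

Assume that $c_{n-1}$ has been constructed and put $X:=c_{n-1}\vert_{\Mc_n}$.
This operator is block triangular.
Its restriction to $\Mc_{n-1}$ has spectrum in the finite set $\check Z_{n-1}\subseteq\check\Sigma_n$,
and on $\Mc_n/\Mc_{n-1}$ it induces an operator similar to~$\widetilde X_n$.
By \eqref{singular}, $\sigma(X)\subseteq\check\Sigma_n$,
and $X-\mu$ is not semi-Fredholm for $\mu\in\check\Sigma_n\setminus\check Z_{n-1}$.
Since $\check\Sigma_n$ has no isolated points, the latter is true for every $\mu\in\check\Sigma_n$.
By Lemma~\ref{AFV}, $X$ is a limit of operators with spectrum in~$\check Z_n$.

The column $\col(X-\mu,p\vert_{\Mc_n})$ is bounded below for every $\mu\in\CC$.
For $\mu\in\check\Omega$ this follows from Lemma~\ref{dictionary}(ii), because $c_{n-1}$ has the form $b+\delta p$.
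For $\mu\notin\check\Omega$ the operator $X-\mu$ is invertible.
Hence Lemma~\ref{open} gives an arbitrarily small $\delta_n\in\Bc(\Ec,\Mc_n)$
with $\sigma(X+\delta_np\vert_{\Mc_n})\subseteq\check Z_n$, as required.

{\bf Step 5}: \emph{Conclusion.}

By Steps 3 and 4,
$$\sigma(c_n)\subseteq\check Z_n\cup\sigma(N_{>n})\cup\sigma(b_n).$$
This set misses $\check K_n$, by \eqref{riesz}, \eqref{far}, and the inclusion $Z_n\subseteq C_{n+1}$.
Thus $\1-\lambda c_n$ is invertible for all $\lambda\in K_n$, which is an open condition on~$c_n$.
By Lemma~\ref{limit} we can arrange that $(c_n)$ converges to an operator $c$
for which $\1-\lambda c$ is invertible on $\bigcup_nK_n=\Omega$.
Finally, $pT=0$ gives $c_nT=\1$ for all $n$, hence $cT=\1$.
\qed
\end{proof}

\section{Generalized resolvents on components of the regular set}\label{Sect5}

We now allow a kernel and a cokernel at the same time.
We use the following facts from \cite[\S12]{Mu07}.
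The set $\reg(T)$ is open.
On each of its components $\Omega$, the space $\Mc:=\bigcap_{k\ge1}\Ran(T-\lambda)^k$ is closed and independent of $\lambda\in\Omega$.
One has $(T-\lambda)\Mc=\Mc$, and the operator induced by $T-\lambda$ on $\Hc/\Mc$ is bounded below.
In particular, the nullity and the defect of $T-\lambda$ are constant on~$\Omega$.

\subsection{Existence}

\begin{theorem}\label{general}
Let $T\in\Bc(\Hc)$ and let $\Omega$ be a component of $\reg(T)$, with nullity $m$ and defect~$n$.
\begin{enumerate}[{\rm(i)}]
\item If $m,n\in\{0,\infty\}$, then $T$ has a generalized resolvent on~$\Omega$.
\item For arbitrary $m,n$ and every compact set $K\subseteq\Omega$, there is a set $Z\subseteq\Omega\setminus K$
without accumulation points in $\Omega$ such that $T$ has a generalized resolvent on $\Omega\setminus Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $K\ne\emptyset$. Let $\widehat T$ be the operator induced on $\Hc/\Mc\simeq\Mc^\perp$.
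For $\lambda\in\Omega$, the operator $\widehat T-\lambda$ is bounded below with defect~$n$.
We choose a Hilbert space $\Ec_1$ of dimension $n$ and $w_1\in\Bc(\Ec_1,\Mc^\perp)$
such that $[\widehat T-\lambda,w_1]$ is invertible for $\lambda\in\Omega\setminus Z_1$, as follows.
If $n=0$ we take $w_1=0$, and if $n=\infty$ we use Theorem~\ref{left}. In both cases $Z_1=\emptyset$.
If $0<n<\infty$, Lemma~\ref{complement} with $\Ec'=\{0\}$ gives invertibility on~$K$.
The family $[\widehat T-\lambda,w_1]$ is then holomorphic and Fredholm on the connected set $\Omega$,
so by the analytic Fredholm theorem it is invertible outside a set $Z_1\subseteq\Omega\setminus K$
without accumulation points in~$\Omega$.
Since $\Mc\subseteq\Ran(T-\lambda)$, the operator $w_1$ maps $\Ec_1$ isomorphically
onto a complement of $\Ran(T-\lambda)$ in $\Hc$ for every $\lambda\in\Omega\setminus Z_1$.

For $\lambda\in\Omega$, the operator $(T\vert_\Mc)^*-\bar\lambda$ is bounded below with defect~$m$.
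We apply the same choice to it and take adjoints.
This gives a Hilbert space $\Ec_2$ and an operator $w_2\colon\Mc\to\Ec_2$
that maps $\ker(T-\lambda)\subseteq\Mc$ isomorphically onto $\Ec_2$ for $\lambda\in\Omega\setminus Z_2$.
Here $Z_2$ has the same properties as $Z_1$, and it is empty if $m\in\{0,\infty\}$.
Extend $w_2$ by zero on $\Mc^\perp$ and put $Z:=Z_1\cup Z_2$.

For $\lambda\in\Omega\setminus Z$ the operator
$$W(\lambda):=\begin{pmatrix}T-\lambda&w_1\\w_2&0\end{pmatrix}\colon\Hc\oplus\Ec_1\to\Hc\oplus\Ec_2$$
is bijective. Let $R(\lambda)$ be the upper left entry of its inverse.
It vanishes on $\Ran w_1$, and on $\Ran(T-\lambda)$ it is the inverse of $(T-\lambda)\vert_{\ker w_2}$.
So it is a generalized inverse of $T-\lambda$.
Finally, \eqref{resid} is the upper left entry of the identity
$W(\lambda)^{-1}-W(\mu)^{-1}=W(\lambda)^{-1}(W(\mu)-W(\lambda))W(\mu)^{-1}$.
\qed
\end{proof}

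Assertion (ii) removes the finiteness assumptions on $m$ and $n$ from the corresponding result of \cite{AC76b}.

\subsection{The exact range of validity}

\begin{theorem}\label{dichotomy}
For $m,n\in\{0,1,2,\dots,\infty\}$ the following properties are equivalent:
\begin{enumerate}[{\rm(i)}]
\item Every operator $T$ on a separable Hilbert space has a generalized resolvent
on each component of $\reg(T)$ with nullity $m$ and defect~$n$.
\item Both $m$ and $n$ belong to $\{0,\infty\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): This is Theorem~\ref{general}(i).

(i)$\Rightarrow$(ii): Taking adjoints interchanges $m$ and $n$,
so it suffices to give a counterexample for $0<n<\infty$ and arbitrary~$m$.
We use heavily weighted samples along a Blaschke sequence, as Golovanov does in \cite{Go26}, together with a determinant.

Let $z_k:=1-2^{-k}$ for $k\ge1$, and let $\Hc_0$ be the Hilbert space of all $f$ in the Hardy space $H^2(\DD)$ with
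$$\Vert f\Vert^2:=\Vert f\Vert_{H^2}^2+\sum_{k\ge1}\exp(2\cdot4^k)\,\vert f(z_k)\vert^2<\infty .$$
Let $T_0$ be multiplication by $z$ on $\Hc_0$, and let $\lambda\in\DD$.
The space $\Hc_0$ is stable under division by $z-\lambda$ of functions vanishing at~$\lambda$.
It also contains the Blaschke product with zeros $\{z_k\}\setminus\{\lambda\}$, which does not vanish at~$\lambda$.
Hence $\Ran(T_0-\lambda)=\{f\mid f(\lambda)=0\}$ has codimension one.
Let $T$ be the direct sum of $n$ copies of $T_0$ and $m$ copies of the backward shift.
Then $\DD$ lies in a component of $\reg(T)$ with nullity $m$ and defect~$n$.

Suppose that $R$ is a generalized resolvent of $T$ on~$\DD$.
The space $\ker R(\lambda)$ is a complement of $\Ran(T-\lambda)$, and by \eqref{resid} it does not depend on~$\lambda$.
Choose a basis of it, and let $f_{ij}\in\Hc_0$ be the component of the $j$-th basis vector in the $i$-th copy of~$\Hc_0$.
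Then $g:=\det(f_{ij})$ has no zeros in~$\DD$, and for some $\Lambda\ge1$,
$$\vert g(z)\vert\le\Lambda(1-\vert z\vert)^{-n/2},\qquad\vert g(z_k)\vert\le\Lambda\exp(-4^k).$$
The function $h_k:=\log(2^{(k+1)n/2}\Lambda)-\log\vert g\vert$ is harmonic and nonnegative on the disc $\vert z\vert<z_{k+1}$.
Harnack's inequality gives
$$4^k\le h_k(z_k)\le2^{k+2}h_k(0)=O(k2^k),$$
which is false for large~$k$.
\qed
\end{proof}

\section{Applications to extremal inverses and to the Calkin algebra}\label{Sect6}

The example of \cite{Go26} shows that the supremum in \eqref{radius} need not be attained.
For infinite multiplicities it always is.

\begin{corollary}
Let $0\in\reg(T)$, and assume that the nullity and the defect of $T$ belong to $\{0,\infty\}$.
Then there is $S$ with $TST=T$, $STS=S$, and $1/r(S)=\dist(0,\CC\setminus\reg(T))$.
\end{corollary}

\begin{proof}
Let $R$ be a generalized resolvent on the component $\Omega$ of $\reg(T)$ that contains $0$, and put $S:=R(0)$.
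By \eqref{resid}, $\1+\lambda R(\lambda)$ is the inverse of $\1-\lambda S$ for every $\lambda\in\Omega$.
Hence $1/r(S)\ge\dist(0,\CC\setminus\reg(T))$, and \eqref{radius} gives the opposite inequality.
\qed
\end{proof}

Every counterexample to the Apostol-Clancey problem disappears after ampliation.

\begin{corollary}
For every $T\in\Bc(\Hc)$, the operator $T\otimes\1\in\Bc(\Hc\otimes\Ec)$ has a generalized resolvent on its whole regular set.
\end{corollary}

\begin{proof}
The nullity and the defect of $(T-\lambda)\otimes\1$ are zero or infinite,
so Theorem~\ref{general}(i) applies to every component.
\qed
\end{proof}

The counterexamples also disappear modulo compact operators.
Left resolvents of elements of a unital Banach algebra are defined as for operators.

\begin{corollary}
Every element of the Calkin algebra has a left resolvent on its whole left resolvent set.
\end{corollary}

\begin{proof}
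By a theorem of Apostol (\cite{Ap76}; see also \cite[Ch. 3]{He89}),
each element $t$ of the Calkin algebra has a representative $T$
such that $T-\lambda$ is injective or surjective whenever it is semi-Fredholm.
Let $\Omega$ be a component of the left resolvent set of~$t$.
On $\Omega$ the operator $T-\lambda$ is left Fredholm with constant index.
If that index is finite, then $t-\lambda$ is invertible on $\Omega$ and we take its inverse.
Otherwise $\Omega\subseteq\Omega_\infty(T)$.
Theorem~\ref{general}(i) then gives a generalized resolvent of $T$ on $\Omega$,
which is a left resolvent because $T-\lambda$ is injective.
Its image in the Calkin algebra is a left resolvent of~$t$.
\qed
\end{proof}

\begin{remark}
\normalfont
The Hilbert space structure is used in an essential way in Lemmas \ref{AFV}, \ref{eigen}, and~\ref{injective}.
We make no claim about operators on other Banach spaces.
The construction also gives no estimate for the growth of the generalized resolvent near the boundary.
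\end{remark}

\end{document}
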